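\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathbb F}
\def\sK{\mathsf K}
\def\sC{\mathsf C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Large deviations for products of random matrices]{Equilibrium problems and large deviations for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fuss--Catalan law describes the squared singular values of a product of $M$ large random matrices, and it minimises an energy functional with a double logarithmic interaction. We show that this functional governs the rare events of the product. For real or complex Gaussian factors it is the rate function of a full large deviation principle at speed $N^2$. For factors with independent symmetric entries, random signs included, we find the exact rate at every spectral measure selected by a small smooth potential. The interaction is the same for all entry laws. The one body term becomes an explicit nonlinear function of the moment of order $1/M$, built from the Cram\'er transform of a squared entry. The main tool is a cavity method which reduces the free energy of a model of several non-Gaussian matrices to that of Gaussian models.
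\end{abstract}

\maketitle

\section{Introduction}
The Fuss--Catalan numbers
$$
\frac1{Mk+1}\binom{(M+1)k}{k},\qquad k=0,1,\dots,
$$
are the Raney numbers with parameters $(M+1,1)$, and are the moments of a probability measure $\pi_M$ on $[0,\infty)$. Let $X_1,\dots,X_M$ be independent $N\times N$ matrices whose entries are independent copies of $\xi/\sqrt N$. Here $\xi$ is centred, $\E|\xi|^2=1$, and $\xi$ takes values in $\F=\mathbb R$ ($\beta=1$) or $\F=\mathbb C$ ($\beta=2$). Put $Y=X_1\cdots X_M$, and let $L_N$ be the empirical eigenvalue measure of $Y^*Y$. Then $L_N\to\pi_M$, whatever the law of $\xi$ \cite{AGT}.

The measure $\pi_M$ also solves an equilibrium problem. Write
$$
m(\mu)=\int x^{1/M}d\mu(x),\qquad
\Sigma(\mu)=\frac12\iint\log\big(|x-y|\,|x^{1/M}-y^{1/M}|\big)\,d\mu(x)d\mu(y).
$$
Following \cite{CR,FL}, Forrester, Liu and Zinn-Justin \cite{FLZ} identified $\pi_M$ as the minimiser of
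\be\label{E}
E(\mu)=M\,m(\mu)-\Sigma(\mu),
\ee
which is set to $+\infty$ when $m(\mu)=\infty$. Stationarity under dilations gives $m(\pi_M)=(M+1)/2M$. Their Appendix gives a heuristic link between \eqref{E} and complex Gaussian products. Many functionals share a minimiser, so the real question is whether \eqref{E} gives the probability that $L_N$ is close to a measure other than $\pi_M$. One can also ask how much of the answer is independent of the entries. The purpose of this paper is to address both questions.

Large deviations at speed $N^2$ are classical for one Gaussian matrix \cite{BG,HP}, and are known for Muttalib--Borodin ensembles \cite{ESS,Bu}. For sums of randomly rotated matrices there are the results of \cite{BGH,NS}, whose rates are themselves variational problems. For products we obtain a closed form, also in the real case, where the joint density is not determinantal.

\begin{theorem}\label{T1}
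Let $\xi$ be a standard real or complex Gaussian. Then $L_N$ satisfies a large deviation principle in the weak topology, with speed $\beta N^2/2$ and good rate function $J=E-E(\pi_M)$.
\end{theorem}

Non-Gaussian entries are a well known difficulty in this subject; see the survey \cite{Gu}. Tails heavier than Gaussian lead to lower speeds \cite{BC,Gr}. For a single matrix of signs with a quartic potential, it was found in \cite{CKPR} that the high temperature expansion agrees order by order with that of a spherical model (see also \cite{AHHM}). To our knowledge, no rate at speed $N^2$ has been identified for a product of two or more matrices with independent non-Gaussian entries.

We make the following assumption on the law $p$ of $\xi$.

\smallskip\noindent
(A) \emph{The law $p$ is invariant under $x\mapsto-x$ if $\beta=1$, and under $x\mapsto ix$ if $\beta=2$. There is a constant $K$ such that, for all $g\in\F$ and $\tau\le1/K$, the measure $e^{\re\bar gx+\tau|x|^2}p(dx)$ is finite and, once normalised, has variance at most $K$.}
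\smallskip

The variance condition holds for all bounded laws and all uniformly log-concave laws. For $M\ge2$ define
\begin{align}
h(t)&=\frac2\beta\sup_\tau\big(\tau t-\log\E e^{\tau|\xi|^2}\big),\nonumber\\
\Psi(m)&=\inf_{t>m}\Big\{Mh(t)+M\log t-\frac{M-1}2\log\frac{2M(t-m)}{M-1}\Big\},\nonumber\\
I(\mu)&=\Sigma(\pi_M)-\Sigma(\mu)+\Psi(m(\mu)),\label{I}
\end{align}
with $I(\mu)=\infty$ if $m(\mu)=\infty$. For Gaussian entries $h$ equals $h_0(t)=t-1-\log t$, and $I=J$. For a real function $V\in C^{10}(\mathbb R)$ put $\|V\|=\max_{j\le10}\sup_x(1+x^2)^2|V^{(j)}(x)|$.

\begin{theorem}\label{T2}
Let $M\ge2$ and assume {\rm(A)}. There is $\epsilon>0$, depending on $M$ and $p$, for which the following hold.

{\rm(i)} If $\|V\|<\epsilon$, then $I(\mu)+\int Vd\mu$ has a unique minimiser $\mu_V$, and
\be\label{F}
\lim_{N\to\infty}\frac2{\beta N^2}\log\E\exp\Big(-\frac{\beta N}2\Tr V(Y^*Y)\Big)=-I(\mu_V)-\int Vd\mu_V .
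\ee

{\rm(ii)} For the same $V$, with $O$ ranging over the weak neighbourhoods of $\mu_V$,
$$
\inf_O\liminf_{N\to\infty}\frac2{\beta N^2}\log\P(L_N\in O)
=\inf_O\limsup_{N\to\infty}\frac2{\beta N^2}\log\P(L_N\in O)=-I(\mu_V).
$$

{\rm(iii)} Let $\|V\|<\infty$, with $V$ not constant on the support of $\pi_M$. For all $a$ in a nonempty open interval with left endpoint $\int Vd\pi_M$,
$$
\lim_{N\to\infty}\frac2{\beta N^2}\log\P\Big(\int VdL_N\ge a\Big)=-\inf\Big\{I(\mu):\int Vd\mu\ge a\Big\}.
$$
\end{theorem}

Thus the interaction in \eqref{E} is universal, and the entry law enters only through a function of the single number $m(\mu)$. For example, for $\mu=\mu_V$ the number of $M$-tuples of $\pm1$ matrices whose normalised product has $L_N$ close to $\mu$ is, to leading exponential order,
$$
2^{MN^2}\exp\frac{N^2}2\Big(\Sigma(\mu)-\Sigma(\pi_M)+\frac{M-1}2\log\frac{2M(1-m(\mu))}{M-1}\Big).
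$$

Theorem \ref{T2} is local, and we do not prove a full large deviation principle for non-Gaussian entries. Some restriction is needed for \eqref{I} to be correct. With $\pm1$ entries, making $\delta N$ rows of $X_1$ equal costs only $2^{-\delta N^2}$. This moves $L_N$ by about $\delta$ and creates an atom at the origin, for which $I=\infty$. So \eqref{I} cannot be the rate on a whole weak neighbourhood of $\pi_M$.

Theorem \ref{T1} is proved in Section \ref{s2}. In Section \ref{s3} we express the free energy of a general weak interaction among $X_1,\dots,X_M$ through Gaussian free energies (Theorem \ref{T3}). Section \ref{s4} combines the two results to give Theorem \ref{T2}. The Appendix contains a limit theorem for bilinear forms used in Section \ref{s3}.

\section{The equilibrium problem for Gaussian entries}\label{s2}
\subsection{Complex entries and the multiplication formula}
For $\nu_1,\dots,\nu_M>-1$, let $\P_\nu$ be the law under which the $X_e$ are independent, with densities proportional to $\det(X^*X)^{\nu_e}e^{-N\Tr X^*X}$. By the product theorem for polynomial ensembles of derivative type \cite{KK}, the eigenvalues of $Y^*Y$ have density proportional to
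$$
\prod_{j<k}(x_k-x_j)\,\det\big[(-x_k\partial_{x_k})^{j-1}\omega(x_k)\big]_{j,k=1}^N,
\qquad
\int_0^\infty x^{s-1}\omega(x)\,dx=N^{-Ms}\prod_{e=1}^M\Gamma(s+\nu_e).
$$
Choose $\nu_e=b-1+(e-1)/M$ with $b>0$. The role of such fractional parameters was noticed in \cite{KS}. Gauss' multiplication formula shows that $\omega$ is proportional to $x^{b-1}e^{-NMx^{1/M}}$, so the density is proportional to
\be\label{MB}
\prod_kx_k^{b-1}e^{-NMx_k^{1/M}}\prod_{j<k}|x_k-x_j|\,|x_k^{1/M}-x_j^{1/M}|.
\ee
For every $b>0$, the empirical measure of \eqref{MB} satisfies a large deviation principle with speed $N^2$ and good rate function $E-\min E$ \cite{Bu}.

Write $\P_+$ for the case $b=1$, in which all $\nu_e\ge0$, and $\P_-$ for the case $b=1/M$, in which all $\nu_e\le0$. The densities $d\P_+/d\P_0$ and $d\P_0/d\P_-$ are normalised products of nonnegative powers of the $\det(X_e^*X_e)$. For fixed $r\ge0$,
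$$
\E_\nu\det(X_e^*X_e)^r=N^{-rN}\prod_{k=1}^N\frac{\Gamma(k+\nu_e+r)}{\Gamma(k+\nu_e)}=e^{O(N\log N)}.
$$
H\"older's inequality therefore gives, for every event $A$ and fixed $r>1$,
$$
\P_+(A)\le e^{O(N\log N)}\P_0(A)^{1-1/r},\qquad \P_0(A)\le e^{O(N\log N)}\P_-(A)^{1-1/r}.
$$
Letting $N\to\infty$ and then $r\to\infty$ transfers both large deviation bounds to $\P_0$. This proves Theorem \ref{T1} for $\beta=2$.

\subsection{Real entries and spherical integrals}
We use the following theorem of Guionnet and Zeitouni \cite{GZ}, in the normalisation of \cite{BGH}. Let $a,b$ be uniformly bounded real diagonal matrices with convergent spectral measures. Then
\be\label{GZ}
\frac2{\beta N^2}\log\int\exp\Big(\frac{\beta N}2\Tr aUbU^*\Big)dU
\ee
converges, and the limit is the same for $O(N)$ with $\beta=1$ as for $U(N)$ with $\beta=2$. Since \eqref{GZ} is Lipschitz in the Wasserstein distance, the convergence is uniform for bounded spectra and the limit is continuous.

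As $J$ is infinite on measures with an atom at $0$, we may work with measures on $(0,\infty)$. Distances between them will refer to their images under $\log$. Let $F$ be bounded and $1$-Lipschitz in the L\'evy distance. For a positive diagonal matrix $S$ and a Gaussian factor $X$ put
$$
T_NF(S)=\frac2{\beta N^2}\log\E\exp\Big(\frac{\beta N^2}2F\big(L(X^*SX)\big)\Big),
$$
where $L(\cdot)$ denotes the spectral measure.

Suppose $L(S)$ and $L(S')$ are within Prokhorov distance $\delta$. After a permutation, all but $\delta N$ of the entries of $S$ and $S'$ have ratio in $[e^{-\delta},e^\delta]$. By the min-max principle, $L(X^*SX)$ and $L(X^*S'X)$ are then within L\'evy distance $\delta$ for every invertible $X$. Hence the functions $T_NF$ are equi-Lipschitz in the Prokhorov distance.

We claim that $T_NF(S)$ has a limit independent of $\beta$ whenever $L(S)$ converges. By the Lipschitz property we may assume $0<c_1\le S^{-1}\le c_2$. The eigenvalues of $X^*SX$ have density proportional to
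\be\label{Wish}
\prod_{j<k}|x_k-x_j|^\beta\prod_kx_k^{\beta/2-1}\int\exp\Big(-\frac{\beta N}2\Tr S^{-1}UxU^*\Big)dU .
\ee
Replacing $x$ by $x\wedge R$ lowers the trace by an amount between $c_1\sum_k(x_k-R)_+$ and $c_2\sum_k(x_k-R)_+$. Let $\mathcal I_R(\mu)$ be the limit of \eqref{GZ} for $a=S^{-1}$, $b=-(x\wedge R)$ and $L(x)\to\mu$. Put
$$
\mathcal A(R,c)=\sup_\mu\Big\{F(\mu)+\mathcal I_R(\mu)+\iint\log|x-y|\,d\mu\, d\mu-c\int(x-R)_+d\mu\Big\}.
$$
Integrate $e^{\beta N^2F/2}$ against \eqref{Wish}, take the logarithm, and multiply by $2/\beta N^2$. By the large deviation principle for log-gases \cite{BG,HP} and Varadhan's lemma, all limit points lie in $[\mathcal A(R,c_2),\mathcal A(R,c_1)]$, for both values of $\beta$.

Since $\mathcal I_R(\mu)\le-c_1\int(x\wedge R)d\mu$, near maximisers for $\mathcal A(R,c_1)$ have bounded mean, and so have mass $O(1/R)$ beyond $R$. Move this mass by $x\mapsto R+(c_1/c_2)(x-R)$. This leaves $\mathcal I_R$ unchanged and alters $F$ and the logarithmic term by $O(1/R)$. Thus $\mathcal A(R,c_1)-\mathcal A(R,c_2)\to0$ as $R\to\infty$. Dividing by the integral with $F=0$ proves the claim. Call the limit $TF$.

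Now argue by induction on $M$, and write $J_M$ for $J$. The case $M=1$ is classical. Multiplying by one more factor acts on the spectrum by $S\mapsto X^*SX$. By the induction hypothesis and Varadhan's lemma, for $M+1$ factors
$$
\frac2{\beta N^2}\log\E e^{\beta N^2F(L_N)/2}\longrightarrow\sup\,(TF-J_M),\qquad\beta=1,2 .
$$
By the complex case, this limit equals $\sup(F-J_{M+1})$. A Laplace principle for bounded Lipschitz functions, with a good rate function, implies the large deviation principle \cite[Section 1.2]{DE}. This completes the proof of Theorem \ref{T1}.

\section{The free energy for independent entries}\label{s3}
\subsection{A comparison theorem}
Write $X_e=x^{(e)}/\sqrt N$, and let $x$ be the collection of all unscaled entries. We place them on the edges of a graph with $M+1$ layers of $N$ vertices, with $x^{(e)}$ joining layer $e-1$ to layer $e$. Let $\Pi_l$ be the projection onto layer $l$. Let $W_e$ be the Hermitian matrix, indexed by the vertices, whose only nonzero blocks are $X_e$ and $X_e^*$, and put $W_0=0$.

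A \emph{pencil} is a matrix
$$
\mathcal M=\sum_{l=0}^MZ_l\otimes\Pi_l-\bigoplus_{\alpha=1}^DW_{e(\alpha)},
$$
where the $D\times D$ matrices $Z_l$ and the indices $e(\alpha)\in\{0,\dots,M\}$ do not depend on $N$. We say that a $D\times D$ matrix $\sK$ \emph{majorises} the pencil if, for layers of any dimensions and all complex $X_e$, the inverse $G=\mathcal M^{-1}$ exists and its blocks satisfy $\|G_{\alpha\gamma}\|\le\sK_{\alpha\gamma}$. Given a $D\times D$ matrix $\sC$, put
\be\label{H}
H(x)=N\re\Tr\big((\sC\otimes 1)G\big).
\ee
The \emph{size} of $H$ is $\Tr(|\sC|(1+\sK)^7)$, where $|\sC|$ is taken entrywise. Sizes add under direct sums. If the size is at most $\epsilon$, the resolvent identity gives
\be\label{Hb}
|H|\le(M+1)\epsilon N^2,\quad
|H(x)-H(\tilde x)|\le\epsilon N\sum_e\|W_e-\tilde W_e\|_1,\quad
\|\nabla^2H\|\le4\epsilon ,
\ee
where $\|\cdot\|_1$ is the trace norm. Let $\mathcal H_\epsilon$ consist of those $H$ which, for every $\delta>0$, lie uniformly within $\delta N^2$ of a constant plus a function \eqref{H} of size at most $\epsilon$.

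Let $\Phi_p(H)=\frac2{\beta N^2}\log\E e^H$ when the entries have law $p$. For $\sigma\in(0,\infty)^M$, let $\Phi_\sigma(H)$ be the same quantity when the entries of $x^{(e)}$ are Gaussian with variance $\sigma_e$.

\begin{theorem}\label{T3}
Assume {\rm(A)}. For each sufficiently small $\rho>0$ there is $\epsilon>0$ such that, for $H\in\mathcal H_\epsilon$ and $N\to\infty$,
\be\label{cmp}
\Phi_p(H)=\max_{s\in[1-\rho,1+\rho]^M}\ \min_{\kappa\in[1/2,2]^M}\Big\{\Phi_{s/\kappa}(H)+\sum_{e=1}^M\big(h_0(\kappa_e)-h(s_e)\big)\Big\}+o(1).
\ee
\end{theorem}

Both sides are stable under uniform approximation, so we assume that $H$ has the form \eqref{H}, with size at most $\epsilon$.

Fix $s\in[1-\rho,1+\rho]^M$. If $|\xi|$ is constant, only $s=(1,\dots,1)$ need be considered. Let $\xi_e$ have the law proportional to $e^{\tau_e|x|^2}p(dx)$ with second moment $s_e$. For small $\rho$ this exists, with $|\tau_e|\le1/2K$. For $v\in[0,1]$, let $p_{e,v}$ be the law of
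\be\label{path}
\sqrt{1-v}\,\xi_e+\sqrt{vs_e}\,\mathsf g,
\ee
where $\mathsf g$ is an independent standard Gaussian in $\F$. These laws satisfy (A) with a common constant, which we again call $K$. Indeed, under a tilt as in (A), the law of $\xi_e$ is a tilt of the same form, and given $\xi_e$ the variable \eqref{path} is Gaussian with bounded variance and a mean that is Lipschitz in $\xi_e$.

In the rest of this section $C$ depends only on $K$ and $M$. In particular it does not depend on the pencil. Put $\theta=1/(12K)$ and $\eta=\theta/4$. For $\delta\in(0,1)$ let
$$
\chi(y)=\eta\big(\sqrt{y^2+\delta^2}-\delta\big),\qquad
\bar s_e=N^{-2}\sum_{i,j}|x^{(e)}_{ij}|^2,\qquad
H_\chi=H-N^2\sum_e\chi(\bar s_e-s_e).
$$
With the entries of $x^{(e)}$ distributed as $p_{e,v}$, put $\mathcal Z_v=\E e^{H_\chi}$, and let $\langle\cdot\rangle$ be the corresponding Gibbs average. It is invariant under permutations within each layer.

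\subsection{Cavity method}
As in the theory of spin glasses \cite{Ta}, we remove a few vertices and compute the conditional law of the entries between them. Fix $e$, two vertices $1,3$ in layer $e-1$, and two vertices $2,4$ in layer $e$. Let $x'$ be the entries on the edges that avoid these four vertices, and let $\bar s'_f$ be their contribution to $\bar s_f$. Write $q_\lambda$ for the probability measure proportional to $e^{\lambda|x|^2}p_{e,v}(dx)$.

\begin{proposition}\label{P1}
Let $\epsilon$ be small in terms of $K$ and $M$. Fix $v$, $\delta$, and finitely many continuous functions $\phi$ on $\F^2$ of polynomial growth. There is a measurable $\lambda=\lambda_N(x')$ with $|\lambda+\chi'(\bar s_e'-s_e)|\le C\epsilon$ such that, for each of these $\phi$,
$$
\sup_{x'}\Big|\langle\phi(x_{12},x_{34})\mid x'\rangle-\int\phi\,d(q_\lambda\otimes q_\lambda)\Big|\longrightarrow0 .
$$
\end{proposition}

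\begin{proof}
It suffices to show that every sequence of configurations $x'$ has a subsequence along which the convergence holds for some admissible $\lambda$. One then takes $\lambda_N(x')$ to minimise the discrepancy.

For $a\in\{1,2,3,4\}$, let $u_a$ be the column of $\sqrt N\sum_fW_f$ at $a$, restricted to the remaining vertices adjacent to $a$. It has at most $2N$ coordinates. Let $t=(t_{ab})$ be the entries on the edges among the four vertices, and put $r=|t|^2+\sum_a|u_a|^2$.

\emph{Step 1: large entries.} By \eqref{Hb}, setting $u_a$ and $t$ to zero changes $H_\chi$ by at most $C\epsilon N+(C\epsilon+\eta)r$. The entries are sub-Gaussian by (A), with $\E e^{|x|^2/4K}\le2$. So, for $K_2=K_2(K,M)$ large, the complement of $\Omega=\{r\le K_2N\}$ has conditional Gibbs probability at most $e^{-N}$ for large $N$. The same is true with any fixed power of $r$ inserted. We may therefore restrict to $\Omega$.

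\emph{Step 2: Schur complement.} Let $G'$ be the inverse of the pencil with the four vertices deleted. Let $-U$ be the block of $\mathcal M$ joining the remaining vertices to these four, and let $\mathcal M_0$ be the block on the four vertices. Then
$$
H=\text{const}+N\re\Tr(QP^{-1}),\qquad P=\mathcal M_0-U^*G'U,\qquad Q=\sC\otimes1+U^*G'(\sC\otimes 1)G'U,
$$
where `const' denotes a function of $x'$. The $(a\alpha,b\gamma)$ entries of $U^*G'U$ and of $U^*G'(\sC\otimes1)G'U$ have the form $u_a^*Bu_b/N$. The norm of $B$ is at most $\sK_{\alpha\gamma}$ and $(\sK|\sC|\sK)_{\alpha\gamma}$ respectively. As $P^{-1}$ is a block of $G$, its $(a\alpha,b\gamma)$ entry is bounded by $\sK_{\alpha\gamma}$.

The diagonal blocks of $P$ and $Q$ are affine functions $P_a(S)$ and $Q_a(S)$ of $S=u_au_a^*/N$. The entrywise bound $|P_a(S)^{-1}|\le\sK$ holds for every positive semidefinite $S$. To see this, write $S=\sum_kw_kw_k^*$, and attach one vertex to disjoint copies of the configuration $x'$ by the vectors $w_k$. The resulting Schur complement is $P_a(S)$.

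\emph{Step 3: the point of expansion.} Given $S$, define a self-adjoint matrix $A^0_a(S)$ by requiring that, as a function of $S'$,
$$
\re\Tr\big[\big(Q_a(S')-Q_a(S)P_a(S)^{-1}P_a(S')\big)P_a(S)^{-1}\big]=\Tr\big(A_a^0(S)S'\big)+\text{const}.
$$
Then $\|A^0_a(S)\|\le C\epsilon(1+\Tr S)$. Obtain $A_a(S)$ from $A^0_a(S)$ by subtracting $\chi'(\bar s'_f-s_f)$ on the diagonal, at the coordinates belonging to $X_f$. Let $\mathbb Q_{a,S}$ be the product law of $u_a$ tilted by $e^{u_a^*A_a(S)u_a}$.

Let $K_1$ be the constant of Lemma A(a) in the Appendix. For $\Tr S\le K_1$ and small $\epsilon$ we have $\|A_a(S)\|\le\theta/2$. Hence the continuous map $S\mapsto\E_{\mathbb Q_{a,S}}u_au_a^*/N$ preserves the compact convex set $\{S\ge0,\ \Tr S\le K_1\}$. By Brouwer's theorem it has a fixed point $S_a$. We take $S_1=S_3$ and $S_2=S_4$.

Let $\mathbb Q$ be the law under which the $u_a$ and the $t_{ab}$ are independent, $u_a$ has law $\mathbb Q_{a,S_a}$, and $t_{ab}$ has law $q_{-\chi'(\bar s'_e-s_e)}$. Put
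$$
P_*=\bigoplus_aP_a(S_a),\quad Q_*=\bigoplus_aQ_a(S_a),\quad \hat P=\sqrt N(P-P_*),\quad\hat Q=\sqrt N(Q-Q_*).
$$
By the fixed point property, $\hat P$ and $\hat Q$ are centred under $\mathbb Q$.

\emph{Step 4: the remainder.} With $\hat T=\hat Q-Q_*P_*^{-1}\hat P$ we have the identity
$$
N\Tr QP^{-1}=N\Tr Q_*P_*^{-1}+\sqrt N\Tr\hat TP_*^{-1}-\Tr\hat TP_*^{-1}\hat PP^{-1}.
$$
The real part of the middle term is $\sum_au_a^*A^0_a(S_a)u_a+\text{const}$. So the conditional Gibbs measure has density proportional to $e^{\mathcal R+\mathcal R'}$ with respect to $\mathbb Q$, where
$$
\mathcal R=-\re\Tr\hat TP_*^{-1}\hat PP^{-1}
$$
and $\mathcal R'$ is the remainder after linearising the penalty at $\bar s'$. Convexity of $\chi$ gives $\mathcal R'\le0$. By Taylor's formula and Lemma A(a), $\mathcal R'$ is a bounded constant plus a term tending to $0$ in $\mathbb Q$-probability.

Call \emph{fields} the variables $t_{ab}$ and the centred forms $N^{-1/2}(u_a^*Bu_b-\E_{\mathbb Q}u_a^*Bu_b)$, normalised by $\|B\|\le1$, that occur in $\hat P$ and $\hat Q$. Expand $\mathcal R$ entrywise, insert the bounds of Step 2, and use $2|\zeta\zeta'|\le|\zeta|^2+|\zeta'|^2$. At most seven factors $1+\sK$ accompany $|\sC|$, so
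\be\label{R}
|\mathcal R|\le C\epsilon\sum_\iota w_\iota|\zeta_\iota|^2,\qquad w_\iota\ge0,\quad\sum_\iota w_\iota=1,
\ee
where the $\zeta_\iota$ are the fields and the weights are not random.

On $\Omega$ all fields are $O(\sqrt N)$. Lemma A(a), applied to $u_a$ or to $(u_a,u_b)$, then gives $\E_{\mathbb Q}1_\Omega e^{|\zeta_\iota|^2/C}\le C$. By Jensen's inequality, for small $\epsilon$,
\be\label{UI}
\E_{\mathbb Q}1_\Omega e^{2|\mathcal R|}\le C .
\ee
Also $\mathbb Q(\Omega)\to1$ if $K_2$ is large enough.

The fields are tight, so $P^{-1}-P_*^{-1}\to0$ in probability. Since $P_*$ and $Q_*$ are block diagonal, it follows that, up to a term tending to $0$ in probability,
$$
\mathcal R=\sum_a\mathcal R_a(u_a)+\sum_{a<b}\mathcal R_{ab}(t_{ab},y_{ab}).
$$
Here $y_{ab}$ is the finite list of fields bilinear in $u_a$ and $u_b$, and $t_{ab}$ is absent if $a$ and $b$ are in the same layer. Each $\mathcal R_{ab}$ is a real quadratic form obeying a bound of the type \eqref{R}.

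\emph{Step 5: the limit.} Pass to a subsequence along which the following converge: the numbers $\chi'(\bar s'_f-s_f)$, the coefficients of the $\mathcal R_{ab}$, the covariances of the $y_{ab}$, and the laws of the $\mathcal R_a$. Consider the joint characteristic function of all the $\mathcal R_a$ and $y_{ab}$. When all vectors other than $u_a,u_b$ are fixed, the factors other than $e^{i\tau\cdot y_{ab}}$ multiply to an expression $f(u_a)f'(u_b)$ with $|f|,|f'|\le1$. Apply Lemma A(b) to one pair at a time. It shows that the $y_{ab}$ converge to independent centred Gaussian vectors, independent of the limits of the $\mathcal R_a$.

By \eqref{UI} we may pass to the limit in the conditional expectation of $\phi$. In the limit $x_{12}$ and $x_{34}$ are independent and have the same law. That law is the limit of $q_{-\chi'(\bar s'_e-s_e)}$, reweighted by $\E_ye^{\mathcal R_{12}(t_{12},y)}$.

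This Gaussian integral is a constant times the exponential of a quadratic form in $t_{12}$. By \eqref{R} and Jensen's inequality it lies between $e^{-C\epsilon(1+|t_{12}|^2)}$ and $Ce^{C\epsilon|t_{12}|^2}$, so the form is bounded by $C\epsilon|t_{12}|^2$. If $\beta=2$, rotating the phase at vertex $1$ by $i$ preserves $\mathbb Q$ and $\mathcal R_{12}$, so the form is invariant under $t_{12}\mapsto it_{12}$. In both cases it is a multiple of $|t_{12}|^2$, as required.
\end{proof}

\subsection{Interpolation}
We now prove Theorem \ref{T3}. First we show that the penalty pins $\bar s$ near $s$. Let $\varrho(\lambda)=\int|x|^2dq_\lambda$. This is nondecreasing, and $\varrho(0)=s_e$. Proposition \ref{P1} bounds $\langle|x_{12}|^4\rangle$, so $\langle(\bar s_e-\bar s_e')^2\rangle\to0$. Together with permutation invariance, it also gives
\begin{align*}
\langle\varrho(\lambda)^2\rangle&=\langle|x_{12}|^2|x_{34}|^2\rangle+o(1)=\langle\bar s_e^2\rangle+o(1),\\
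\langle\varrho(\lambda)\bar s'_e\rangle&=\langle|x_{12}|^2\bar s'_e\rangle+o(1)=\langle\bar s_e^2\rangle+o(1).
\end{align*}
Hence $\varrho(\lambda)-\bar s_e'\to0$ in probability.

Suppose $|\bar s_e'-s_e|\ge\delta$. Then $|\chi'(\bar s_e'-s_e)|\ge\eta/\sqrt2>C\epsilon$, so $\lambda$ and $\bar s'_e-s_e$ have opposite signs. This forces $|\varrho(\lambda)-\bar s'_e|\ge\delta$, and so the event has vanishing probability. With $\Delta=\{\max_e|\bar s_e-s_e|\le2\delta\}$ we conclude that, for each $v\in[0,1]$,
\be\label{micro}
N^{-2}\log\mathcal Z_v=N^{-2}\log\E\,e^H1_\Delta+O(\delta)+o(1).
\ee
Moreover $|\varrho(\lambda)-s_e|\le2\delta$ with probability tending to $1$.

Next we show that $\mathcal Z_v$ hardly depends on $v$. For $0<v<1$ the law $p_{e,v}$ has a positive density. Its score $\omega_{e,v}=\partial_v\log p_{e,v}$ has mean zero. By (A) applied to the law of $\xi_e$ given \eqref{path}, the score is $O(1+|x|^2)$, locally uniformly in $v$. Now
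$$
\partial_vN^{-2}\log\mathcal Z_v=\sum_e\langle\omega_{e,v}(x^{(e)}_{11})\rangle .
$$
For such $v$ we have $\varrho'(0)>0$, so $\lambda=O_v(\delta)$ with probability tending to $1$. By Proposition \ref{P1} the derivative is $O_v(\delta)+o(1)$. It is also bounded on compact subintervals of $(0,1)$, uniformly in $N$ and $\delta$. Indeed the Gibbs density is at most $e^{CN^2}$, whence $\langle\bar s_e\rangle\le C$.

To treat the endpoints, use the coupling \eqref{path}. Outside an event of probability $e^{-LN^2}$, with $L$ as large as we please, changing $v$ to $v'$ changes $H_\chi$ by $O_L(|v-v'|^{1/2}N^2)$. Fatou's lemma now gives
\be\label{const}
\lim_{\delta\to0}\limsup_{N\to\infty}N^{-2}|\log\mathcal Z_0-\log\mathcal Z_1|=0 .
\ee

It remains to remove the constraint $\Delta$. Let $\mathcal S_N(s)$ be the minimum of $\Phi_{s/\kappa}(H)+\sum_eh_0(\kappa_e)$ over $\kappa\in[1/2,2]^M$. As $|\Phi_{s/\kappa}(H)|\le C\epsilon$, it is attained at an interior point. There, stationarity says that $\bar s$ has mean $s$ under the Gaussian law with variances $s/\kappa$ tilted by $e^H$. By \eqref{Hb} this tilted law is uniformly log-concave, so $\bar s$ concentrates by the Brascamp--Lieb inequality \cite{BL}. On $\Delta$, the Gaussian law with variances $s$ has density $\exp\frac{\beta N^2}2(\sum_eh_0(\kappa_e)+O(\delta))$ with respect to that with variances $s/\kappa$. Therefore, at $v=1$,
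$$
\frac2{\beta N^2}\log\E\,e^H1_\Delta=\mathcal S_N(s)+O(\delta)+o(1).
$$

Similarly, on $\Delta$ the law with entries $p$ has density $\exp\frac{\beta N^2}2(-\sum_eh(s_e)+O(\delta))$ with respect to the law at $v=0$. By \eqref{micro} and \eqref{const}, the contribution of $\Delta$ to $\Phi_p(H)$ is $\mathcal S_N(s)-\sum_eh(s_e)$, with an error that vanishes as $N\to\infty$ and then $\delta\to0$. The functions $\mathcal S_N$ are equi-Lipschitz, and finitely many such boxes $\Delta$ cover $[1-\rho,1+\rho]^M$. By Cram\'er's bound, values of $\bar s$ outside this cube are negligible once $C\epsilon<\min h(1\pm\rho)$. This proves \eqref{cmp}.

\section{The equilibrium problem for independent entries}\label{s4}
\subsection{Removal of large singular values}
The function $H=-\frac{\beta N}2\Tr V(Y^*Y)$ need not belong to $\mathcal H_\epsilon$, because the factors are unbounded. We enclose it between two functions that do. Let $K_0$ be an absolute constant, chosen below. Take an odd $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi(y)=y$ for $|y|\le K_0+1$. Take a smooth $\psi$ with $0\le\psi\le1$, equal to $0$ for $|y|\le K_0$ and to $1$ for $|y|\ge K_0+1$. Put $\tilde X_e=\Pi_{e-1}\varphi(W_e)\Pi_e$ and $\tilde Y=\tilde X_1\cdots\tilde X_M$, and define
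$$
H^\tau=-\frac{\beta N}2\Tr V(\tilde Y^*\tilde Y)+\tau N\|V'\|_{L^1}\sum_e\Tr\psi(W_e),\qquad|\tau|\le1 .
$$
The rank of $Y-\tilde Y$ is at most $\sum_e\Tr\psi(W_e)$. By interlacing, $H^{-1}\le H\le H^1$.

We check that $H^\tau\in\mathcal H_{C\|V\|}$. By the Helffer--Sj\"ostrand formula, a real function $f$ with $\|f\|<\infty$ is a uniform limit of real finite sums
$$
\sum_\alpha\frac{c_\alpha}{z_\alpha-y},\qquad k_\alpha:=\frac1{|\im z_\alpha|}\ge1,\qquad\sum_\alpha|c_\alpha|k_\alpha^7\le C\|f\| .
$$
Applied to $1-\psi$, this takes care of the last term of $H^\tau$. Applied to $V$, it shows that we need only exhibit $\Tr(z-\tilde Y^*\tilde Y)^{-1}$ as a trace of the form \eqref{H} with size $O(|\im z|^{-7})$, when $\varphi$ is replaced by such a sum.

Write $\tilde Y^*\tilde Y=T_{2M}\cdots T_1$, where $T_j=\Pi_j'\varphi(W_{e_j})\Pi_j''$ and $\Pi_j',\Pi_j''$ are layer projections. Consider the linear system
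$$
zv_0-v_{2M}=r_0,\qquad(z_\alpha-W_{e_j})w_{j\alpha}-\Pi''_jv_{j-1}=r_{j\alpha},\qquad v_j-\Pi'_j\sum_\alpha c_\alpha w_{j\alpha}=r_j ,
$$
for $1\le j\le2M$. Its matrix is a pencil, and $G_{00}=(z-\tilde Y^*\tilde Y)^{-1}$. Give the indices of the $w_{j\alpha}$ the weights $k=k_\alpha$ and $b=|c_\alpha|$, and give the indices of the $v_j$ the weights $k=b=1$. Solving the system shows that it is majorised by
$$
\sK_{\alpha\gamma}=\delta_{\alpha\gamma}k_\alpha+C|\im z|^{-1}k_\alpha k_\gamma b_\gamma .
$$
Since $\sum_\alpha b_\alpha k_\alpha^7\le C$, we get $((1+\sK)^7)_{00}\le C|\im z|^{-7}$, as required.

For Gaussian entries the cutoff has no effect. Let $\sigma\in[1/4,4]^M$, and let $\|V\|$ be small. By \eqref{Hb}, the Gaussian law tilted by $e^{H^\tau}$ is $\frac18$-uniformly log-concave. It is also even in each $X_e$. So linear forms in $x$ are sub-Gaussian, and a net argument gives an absolute constant $K_0$ such that $\max_e\|X_e\|\le K_0$ with probability $1-O(e^{-N})$. Thus $\partial_\tau\Phi_\sigma(H^\tau)\to0$ uniformly. By Theorem \ref{T1} and Varadhan's lemma, uniformly in $\sigma$,
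$$
\Phi_\sigma(H^{\pm1})=\Phi_\sigma(H)+o(1)\longrightarrow f\big((\sigma_1\cdots\sigma_M)^{1/M}\big),
$$
where for scalar $\sigma>0$
$$
f(\sigma)=-\min_\nu\Big\{J(\nu)+\int V(\sigma^My)\,d\nu(y)\Big\}.
$$

Apply Theorem \ref{T3} to $H^{\pm1}$. The function $h_0$ is convex in the logarithm of its argument, and for small $\rho$ so is $h$ on $[1-\rho,1+\rho]$. We may therefore take all $\kappa_e$ equal, and then all $s_e$ equal. Hence the limit in \eqref{F} exists, and equals
\be\label{saddle}
\mathcal F(V)=\max_{|t-1|\le\rho}\ \min_{1/2\le\kappa\le2}\Xi(t,\kappa),\qquad\Xi(t,\kappa)=f(t/\kappa)+Mh_0(\kappa)-Mh(t).
\ee

\subsection{Analysis of the saddle point}
Let $\nu_U$ minimise $J(\nu)+\int Ud\nu$, and write $-\mathcal G(U)$ for the minimum. Both logarithmic kernels in \eqref{E} are positive definite on signed measures of total mass zero. Keeping only the first gives
$$
J(\nu)+\int Ud\nu\ge-\mathcal G(U)+\frac12\int_0^\infty|\hat\nu(k)-\hat\nu_U(k)|^2\frac{dk}k .
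$$
So $\nu_U$ is unique, and by the Cauchy--Schwarz inequality, for a second potential $U_1$,
\be\label{C11}
0\le\mathcal G(U_1)-\mathcal G(U)+\int(U_1-U)\,d\nu_U\le C\|U_1-U\|_{H^1(\mathbb R)}^2 .
\ee
It follows that $f$ is $C^{1,1}$, and that $f$, $f'$ and $f''$ are $O(\|V\|)$ on $[1/4,4]$. For small $\|V\|$, then, $\Xi$ is strictly convex in $\kappa$ and strictly concave in $t$. It has a unique saddle point $(t_*,\kappa_*)$, and $\kappa_*$ is interior. If $|\xi|$ is constant, $t$ is simply fixed at $1$.

Dilating the argument of $J$ by $\sigma^{-M}$ gives
$$
J_\sigma(\mu)=\frac M\sigma m(\mu)-\Sigma(\mu)+\frac{M+1}2\log\sigma-E(\pi_M),
$$
and $f(\sigma)=-\min\{J_\sigma(\mu)+\int Vd\mu\}$. Let $\mu_V$ be the minimiser for $\sigma=t_*/\kappa_*$. It is the equilibrium measure for the interaction \eqref{E} in the potential $(M/\sigma)x^{1/M}+V(x)$. By \eqref{C11} and the envelope theorem at the unique saddle point,
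\be\label{der}
\frac d{d\tau}\mathcal F(V+\tau\phi)\Big|_{\tau=0}=-\int\phi\,d\mu_V\qquad\text{whenever }\|\phi\|<\infty .
\ee

The function $\kappa\mapsto J_{t/\kappa}(\mu)-Mh_0(\kappa)$ is concave. Using $E(\pi_M)=(M+1)/2-\Sigma(\pi_M)$, its supremum over $\kappa>0$ is found to be
$$
R_t(\mu)=\Sigma(\pi_M)-\Sigma(\mu)+M\log t-\frac{M-1}2\log\frac{2M(t-m(\mu))}{M-1}
$$
if $m(\mu)<t$, and $+\infty$ otherwise. Thus $I=\inf_t\,(R_t+Mh(t))$.

For $|t-1|\le\rho$ and any $\mu$,
$$
R_t(\mu)+Mh(t)+\int Vd\mu\ge-\min_\kappa\Xi(t,\kappa)\ge-\mathcal F(V).
$$
For other $t$ the left side is still at least $-\mathcal F(V)$, because $R_t\ge J_t\ge0$, $|\mathcal F(V)|\le\|V\|$, and $Mh(t)\ge2\|V\|$ when $\|V\|$ is small. In the other direction, the concave function
$$
\kappa\mapsto J_{t_*/\kappa}(\mu_V)-Mh_0(\kappa)+Mh(t_*)+\int Vd\mu_V
$$
lies above $-\Xi(t_*,\kappa)$ and touches it at the critical point $\kappa_*$. So its maximum is $-\mathcal F(V)$. We have shown that
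$$
\min_\mu\Big\{I(\mu)+\int Vd\mu\Big\}=-\mathcal F(V),
$$
with the minimum attained at $\mu_V$. Any minimiser $\mu$ satisfies $\mathcal F(V+\tau\phi)\ge\mathcal F(V)-\tau\int\phi\,d\mu$ for small $\tau$ of either sign, so $\mu=\mu_V$ by \eqref{der}. This proves part (i) of Theorem \ref{T2}.

Let $\P^V$ be the law tilted by $e^H$. By \eqref{der} and Chebyshev's inequality, $\int\phi\,dL_N\to\int\phi\,d\mu_V$ in $\P^V$-probability for all $\phi\in C_c^\infty$. Hence $\P^V(L_N\in O)\to1$ for each neighbourhood $O$ of $\mu_V$. On a small neighbourhood, $\frac2{\beta N^2}\log(d\P/d\P^V)$ is close to $\mathcal F(V)+\int Vd\mu_V=-I(\mu_V)$. This gives (ii).

For (iii), put $\Lambda(\tau)=\mathcal F(-\tau V)$ for small $\tau\ge0$. This function is convex and $C^1$, with $\Lambda'(\tau)=\int Vd\mu_{-\tau V}$ and $\mu_0=\pi_M$. If $\Lambda'(\tau)=\Lambda'(0)$ for some $\tau>0$, then $\Lambda$ is linear on $[0,\tau]$, and $\mu_{-\tau V}=\pi_M$ by uniqueness. Comparing Euler--Lagrange equations, $V$ is then an affine function of $x^{1/M}$ on the support of $\pi_M$. Smoothness at $0$ makes it constant there, contrary to assumption. So the values of $\Lambda'$ fill a nontrivial interval.

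For $a=\Lambda'(\tau)$ in the interior of this interval, Chebyshev's inequality gives the upper bound $\Lambda(\tau)-\tau a=-I(\mu_{-\tau V})$. By (i), this equals $-\inf\{I(\mu):\int Vd\mu\ge a\}$. The matching lower bound follows from (ii), applied to the measures $\mu_{-\tau'V}$ with $\Lambda'(\tau')\downarrow a$. This completes the proof of Theorem \ref{T2}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Identify $\F^n$ with $\mathbb R^{\beta n}$, and let $\theta=1/(12K)$. A \emph{quadratic model} is a random vector $u\in\F^n$, $n\le4N$, with law proportional to $e^{u^TAu}\prod_ip_i(du_i)$. Here $A$ is real symmetric with $\|A\|\le\theta$, and each $p_i$ satisfies (A) with the constant $K$. Such a vector is centred.

\begin{lemmaA}
{\rm(a)} There are $K_1,c>0$, depending only on $K$, such that $\E|u|^2\le K_1N$ and, if $\|A\|\le\theta/2$ and $\|B\|\le1$,
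$$
\P\big(|u^TBu-\E u^TBu|>r\sqrt N\big)\le2e^{-c\min(r^2,\,r\sqrt N)} .
$$

{\rm(b)} Let $u,v$ be independent quadratic models of dimension at most $2N$. Let $y=N^{-1/2}u^TBv$, where $\|B\|$ stays bounded. Then, as $N\to\infty$,
$$
\sup_{|f|,|f'|\le1}\big|\E f(u)f'(v)\big(e^{iy}-e^{-\Var y/2}\big)\big|\longrightarrow0 .
$$
\end{lemmaA}

A central limit theorem for inner products of independent log-concave vectors was studied in \cite{JLV}. The Gaussian decomposition in the proof below is that of \cite{BB}.

\begin{proof}
We first show that, for polynomials $f$ of degree at most $k$,
\be\label{PI}
\Var f\le C_k\sum_{j=1}^k\E\|\nabla^jf\|^2 ,
\ee
where tensors carry the Hilbert--Schmidt norm. Put $\Gamma=2A+4\theta$, so that $2\theta\le\Gamma\le1/2K$. Given $u$, let $g$ be Gaussian with mean $\Gamma u$ and covariance $\Gamma$. Given $g$, the $u_i$ are independent, with laws proportional to $e^{g_i\cdot u_i-2\theta|u_i|^2}p_i(du_i)$. By (A), these laws have variance at most $K$ and are uniformly sub-Gaussian about their means. The negative log-density of $g$ has Hessian at least $\Gamma^{-1}-K\ge K$. The Brascamp--Lieb inequality gives
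$$
\Var\E(f\mid g)\le K^{-1}\E|\Cov(f,u\mid g)|^2\le\E\Var(f\mid g).
$$
Bound $\Var(f\mid g)$ by the Efron--Stein inequality. In a single coordinate, the nonconstant Taylor coefficients of a polynomial about the mean are obtained from the expectations of its derivatives by a triangular system with bounded coefficients. So its variance is at most $C_k$ times the sum of the squares of these expectations. This proves \eqref{PI}.

Taking $f$ linear bounds the norm of the covariance of $u$, and hence $\E|u|^2/N$. Taking $f$ quadratic gives $\Var(u^TBu)\le CN$. This holds with $A$ replaced by $A+\tau B$ for $|\tau|\le\theta/2$, where we may assume $B$ symmetric. Thus $\log\E e^{\tau(u^TBu-\E u^TBu)}\le CN\tau^2$ in that range, and (a) follows.

For (b), define the tensor valued Appell polynomials $\mathcal A_k$ by
$$
\frac{e^{\tau\cdot u}}{\E e^{\tau\cdot u}}=\sum_{k\ge0}\frac{\langle\mathcal A_k(u),\tau^{\otimes k}\rangle}{k!}.
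$$
For $k\ge1$ they are centred. For a symmetric tensor $T$, the tensor $\nabla^j\langle\mathcal A_k,T\rangle$ is $k!/(k-j)!$ times the contraction of $T$ with $\mathcal A_{k-j}$. So \eqref{PI} and induction give $\E\langle\mathcal A_k,T\rangle^2\le C_k\|T\|^2$. The cumulant tensors of $u$ satisfy $\kappa_{k+1}(e_i,\cdot)=\E u_i\mathcal A_k(u)$. Each such slice therefore has bounded norm, and
\be\label{cum}
\|\kappa_k\|\le C_k\sqrt N\qquad(k\ge2).
\ee

Expand $\E y^k=N^{-k/2}\langle\E u^{\otimes k},B^{\otimes k}\E v^{\otimes k}\rangle$ in cumulants. The terms are indexed by pairs of partitions $\pi,\pi'$ of $\{1,\dots,k\}$ without singletons. By \eqref{cum}, each is $O(N^{(|\pi|+|\pi'|-k)/2})$, which tends to $0$ unless both partitions are pairings. For two pairings, the term is $N^{-k/2}$ times a product of traces of bounded matrices, one for each cycle of $\pi\cup\pi'$. So only $\pi=\pi'$ survives. The moments of $y$ are thus asymptotically those of a centred Gaussian with variance $\Var y$.

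Finally, let $u',v'$ be independent copies of $u,v$. The variables $y(u,v)$, $y(u',v)$, $y(u',v')$ and $y(u,v')$ are uncorrelated. Any linear combination of them is a bilinear form in the quadratic models $(u,u')$ and $(v,v')$, so the moment computation applies to it. Hence the four variables are asymptotically independent Gaussians. Put $k(u,v)=e^{iy(u,v)}-e^{-\Var y/2}$. Two applications of the Cauchy--Schwarz inequality give
$$
|\E f(u)f'(v)k(u,v)|^4\le\E\,k(u,v)\overline{k(u',v)}k(u',v')\overline{k(u,v')}\longrightarrow0 ,
$$
which is (b).
\end{proof}

\end{document}
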